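\documentclass[11pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\pa}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\vi}{\varphi}
\newcommand{\ze}{\zeta}
\newcommand{\eps}{\varepsilon}
\newcommand{\Om}{\Omega}
\newcommand{\HH}{\mathbf{H}}
\newcommand{\eee}{\mathbf{e}}
\newcommand{\xx}{\mathbf{x}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\HC}{\mathcal{H}}
\newcommand{\Ih}{\widehat{I}}
\newcommand{\roh}{\widehat{r\!o}}
\newcommand{\zb}{\overline{z}}
\newcommand{\real}{\mathbb{R}}
\newcommand{\ints}{\mathbb{Z}}
\newcommand{\rd}{\mathrm{d}}
\DeclareMathOperator{\wind}{wind}
\DeclareMathOperator*{\osc}{osc}

\begin{document}
\title{The axisymmetric intensity problem: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

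\begin{abstract}
The gravitational and magnetic fields of a planet are nearly harmonic outside the planet, and often only their strength is measured. The intensity problem asks for the harmonic vector fields outside a sphere that decay at infinity and have a given modulus on the sphere. Kaiser proved that, for a positive, H\"older continuous, axisymmetric modulus with some extra regularity at the poles, one may prescribe the exact decay order and finitely many circles of zeroes, and that these data determine an axisymmetric solution up to its sign.

We give a short, self-contained proof of this theorem and of its counterpart in spherical shells. One integration by parts shows that the singular nonlinear equation for the field direction is coercive, so Galerkin's method solves it directly. Uniqueness follows by counting zeroes. The extra condition at the poles is not needed. A modified weight also admits zeroes on the symmetry axis, which confirms a conjecture of Kaiser.

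\medskip
\noindent MSC-Classification (2020): 35J65, 30G20, 86A25.
\end{abstract}

\section{Introduction}

To measure the direction of a geophysical field one must know the orientation of the instrument, whereas its strength can be measured without that knowledge. It is therefore natural to ask how much of the field the strength determines. Let $E\subset\real^3$ be the exterior of the unit sphere $S^2$, let $I$ be a positive function on $S^2$, and let $\delta\ge2$ be an integer. The \textbf{intensity problem}, or Backus problem, is to find $\HH\in C^1(E)\cap C(\overline E)$ with
\begin{equation}\label{problem}
\na\times\HH=0,\quad \na\cdot\HH=0\ \text{ in }E,\qquad
|\HH(\xx)|=O(|\xx|^{-\delta}),\qquad |\HH|=I\ \text{ on }S^2 .
\end{equation}

Backus solved the planar analogue, proved uniqueness in the gravitational case \cite{B68}, and showed that uniqueness fails for magnetic fields \cite{B70}. Solutions near the monopole, and axisymmetric solutions near the dipole, can be obtained by perturbation; see \cite{KMO22} and the references there. For large axisymmetric data Kaiser \cite{K25} proved that there is, up to sign, exactly one solution with given decay order and given zeroes off the symmetry axis. His proof, the only one known to us, builds on his work with Ramming on the direction problem \cite{KR22}. It reduces (\ref{problem}) to an elliptic equation for an angle $u$, with coefficients singular at the axis, and then freezes the coefficients. The resulting linear equation requires a generalized Lax--Milgram criterion with numerically tuned parameters, Fredholm's alternative, and a spectral bound derived from a parabolic maximum principle. A fixed point theorem and an exhaustion by shells complete the construction.

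We keep the reduction but do not linearize. The main singular term in the energy identity for $u$ is $\cot\vi\,\sin u\,\pa_\vi(\sin u)$, where $\vi$ is the polar angle. After integration by parts this term is positive, and together with the Dirichlet integral it controls the other singular term (section 4). Freezing the coefficients destroys this structure. With it, Galerkin's method applies in shells and in exterior space alike (section 5). The estimate tolerates slowly varying weights, and these yield both continuity up to the boundary and the decay order (section 6). For uniqueness we return to the linear field equations and apply Rouch\'e's argument (section 3). Section 7, on zeroes on the axis, is a supplement and is not needed for Kaiser's theorem.

Several ingredients are borrowed. The exponential ansatz, the weak formulation with test functions free on the spheres, and the use of Hardy's inequality with power weights come from \cite{KR22,K25}. The ansatz is that of the similarity principle of Bers and Vekua \cite{V62}, which has also been applied to other nonlinear Riemann--Hilbert problems \cite{EW09}. An integration by parts with a favourable sign appears, for other test functions, in the uniqueness proof of \cite[section 3]{K25}. Counting zeroes by rotation numbers is familiar from the direction problem \cite{K10,KR22}. The proofs below quote only textbook results.

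\section{Mathematical setting and results}

Let $\ze$ be the coordinate along the symmetry axis and $\rho$ the signed distance from it in a meridional plane. We write $z=\ze+i\rho=re^{i\vi}$, $S_r=\{|z|=r\}$, and $A_R=\{1<|z|<R\}$ for $1<R\le\infty$. An axisymmetric field is described by $f=H_\ze-iH_\rho$. This function is \emph{symmetric}, that is, $f(\zb)=\overline{f(z)}$, and the differential equations in (\ref{problem}) become
\begin{equation}\label{field}
2\,\pa_{\zb}f=\frac{\Im f}{\rho}\,.
\end{equation}
By a \emph{harmonic field} we mean a continuous symmetric $f$ that satisfies (\ref{field}) for $\rho\ne0$ in the sense of distributions. Such a field is a classical solution, also on the axis. Indeed, the corresponding $\HH$ is continuous in three dimensions, and its curl and divergence vanish off the axis. They vanish across the axis too, since a cut-off at distance $\sigma$ from it has a gradient of size $O(\sigma)$ in $L^1_{loc}(\real^3)$. By Weyl's lemma the Cartesian components of $\HH$ are harmonic, so $f$ is real analytic.

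An \emph{intensity function} is a positive continuous even function of $\vi$ on a circle. We consider the two problems of \cite{K25}.

\medskip\noindent
\textbf{Problem $P_I(A_\infty)$.} \emph{Find the harmonic fields $f\in C(\overline{A_\infty})$ that tend to zero at infinity and satisfy $|f|=I$ on $S_1$.}

\medskip\noindent
\textbf{Problem $P_{I,\Ih}(A_R)$, $R<\infty$.} \emph{Find the harmonic fields $f\in C(\overline{A_R})$ with $|f|=I$ on $S_1$ and $|f|=I_0\Ih$ on $S_R$, where the constant $I_0>0$ is not prescribed.}

\medskip
We write $\wind(f,S)$ for the winding number of $f$ along a circle $S$. The \emph{rotation number} of $\HH$ along $S$ is $-\wind(f,S)$. The symbol $\asymp$ means that the quotient of the two sides lies between positive constants. A zero $a$ has \emph{order} $k$ if $|f|\asymp|z-a|^k$ near $a$, and $f$ has \emph{exact decay order} $\delta$ if $|f|\asymp r^{-\delta}$ near infinity. These orders exist by lemma \ref{local}. We say that $f$ \emph{has the zeroes} $z_1,\dots,z_\nu$ if this list contains every zero as often as its order indicates, and no other point. The list is \emph{symmetric} if it is invariant under conjugation. It may be empty.

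Suppose that such a list and a rotation number $\roh$ at $S_R$ are given; if $R=\infty$ we put $\roh:=\delta-1$. We look for $f$ in the form
\begin{equation}\label{ansatz}
f=h\,e^{g},\qquad g=p+iu,\qquad h(z)=z^{-\roh-\nu}\,e^{\phi(z)}\prod_{n=1}^{\nu}(z-z_n).
\end{equation}
Here $\phi$ is analytic and is chosen such that $h$ already satisfies the boundary conditions (appendix A). It remains to find a symmetric $g$ with $p=0$ on $S_1$, and $p$ constant on $S_R$, such that (\ref{field}) holds.

In the coordinates $t=\ln r$ and $\vi$ the upper half of $A_R$ is
\[
Q=(0,T)\times(0,\pi),\qquad T=\ln R\le\infty .
\]
From now on $\na=(\pa_t,\pa_\vi)$ and $D=\pa_t+i\pa_\vi=2\zb\,\pa_{\zb}$. Integrals over $Q$ are taken with respect to $\rd t\,\rd\vi$, and complex numbers are identified with vectors in $\real^2$. With the \emph{data function} $\Om=\arg h$, defined modulo $2\pi$, equation (\ref{field}) turns into
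\begin{equation}\label{geq}
i\,Dg=F[u]:=(1+i\cot\vi)\,\sin(u+\Om)\,e^{-i(u+\Om)},
\end{equation}
or, in real form,
\begin{equation}\label{system}
\na u+F[u]=(-\pa_\vi p,\ \pa_t p).
\end{equation}
Let $\CC$ be the space of real Lipschitz functions on $\overline Q$ that have bounded support and vanish near $\vi=0$ and $\vi=\pi$. Nothing is required at $t=0$ or $t=T$. Eliminating $p$ leads to \textbf{problem} $P_\Om(Q)$: find $u$ such that
\begin{equation}\label{weak}
\int_Q(\na u+F[u])\cdot\na\psi=0\qquad\text{for all }\psi\in\CC .
\end{equation}

A \emph{weight} is a positive, locally Lipschitz function $m$ on $Q$ with
\begin{equation}\label{weight}
|\na\ln m|\le\frac1{100\,\sin\vi}\,.
\end{equation}
We set $\|v\|_m^2=\int_Qm|v|^2$ and let $\HC_m$ be the completion of $\CC$ in the norm $\|\na\cdot\|_m$. The data enter the estimates only through the function
\[
b:=1+\frac{|\sin\Om|}{\sin\vi}\,.
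\]

\begin{thm}\label{aux}
Let $\Om$ be measurable and let $m$ be a weight with $\|b\|_m<\infty$. Then problem $P_\Om(Q)$ has a solution in $\HC_m$. Every solution $u\in\HC_m$ satisfies
\begin{equation}\label{bound}
\|\na u\|_m\le16\,\|b\|_m,\qquad\|F[u]\|_m\le49\,\|b\|_m .
\end{equation}
\end{thm}

From this we deduce the main results.

\begin{thm}\label{shell}
Let $1<R<\infty$ and $\roh\in\ints$, let $I$ and $\Ih$ be H\"older continuous intensity functions, and let $z_1,\dots,z_\nu$ be a symmetric list in $A_R\setminus\real$. Up to sign, exactly one solution of $P_{I,\Ih}(A_R)$ has these zeroes and rotation number $\roh$ along $S_R$.
\end{thm}

\begin{thm}\label{exterior}
Let $\delta\ge2$ be an integer, let $I$ be a H\"older continuous intensity function, and let $z_1,\dots,z_\nu$ be a symmetric list in $A_\infty\setminus\real$. Up to sign, exactly one solution of $P_I(A_\infty)$ has these zeroes and exact decay order $\delta$.
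\end{thm}

Two comments relate these statements to \cite{K25}.

\smallskip\noindent
1. Theorems \ref{shell} and \ref{exterior} are theorems 2.3 and 2.4 of \cite{K25}, without the hypothesis made there that $I(\vi)-I(0)=O(|\vi|^{1+\tilde\alpha})$ for some $\tilde\alpha>0$, and likewise at $\vi=\pi$ and for $\Ih$. Zeroes are counted with multiplicity, as in formulas (2.8) and (2.11) of that paper.

\smallskip\noindent
2. Theorem \ref{aux} takes the place of the auxiliary theorems 2.1 and 2.2 of \cite{K25}. We need neither their particular weight exponents nor uniqueness in $P_\Om(Q)$.

\section{Uniqueness in the problems $P_{I,\Ih}(A_R)$ and $P_I(A_\infty)$}

We first record how the size of a harmonic field determines its winding number.

\begin{lem}\label{local}
{\rm(i)} Let $f\not\equiv0$ be a harmonic field near infinity that is bounded by a power of $r$. Then $|f|\asymp r^k$ for an integer $k\ne-1$. The winding number along large circles is $k$ if $k\ge0$, and $k+1$ if $k\le-2$. The same holds, with $r=|z-a|$ and small circles, in a punctured neighbourhood of a point $a\in\real$.

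{\rm(ii)} Every zero of a harmonic field $f\not\equiv0$ in $A_R$ has an order $k\ge1$, and $k$ is the winding number along small circles around it.
\end{lem}

\begin{proof}
(i) We may take $a=0$. The corresponding region in $\real^3$ is simply connected, so $\HH$ has an axisymmetric harmonic potential
\[
\sum_{j\in\ints}c_j\,r^j\,Y_j(\vi),\qquad Y_l=Y_{-l-1}=P_l(\cos\vi)\quad(l\ge0),
\]
where $P_l$ is the Legendre polynomial. By the growth bound and the orthogonality of the $P_l$, only finitely many terms are unbounded in the limit considered. Hence one of the terms with $j\ne0$ dominates:
\[
\HH=c_j\,r^{j-1}\big(jY_j\,\eee_r+Y_j'\,\eee_\vi+o(1)\big),\qquad c_j\ne0 .
\]
The function $Y_j=P_l(\cos\vi)$ has $2l$ zeroes on the circle, all simple. The curve $(jY_j,Y_j')$ therefore avoids the origin and crosses the second coordinate axis $2l$ times, always clockwise if $j>0$ and always counterclockwise if $j<0$. The frame $(\eee_r,\eee_\vi)$ turns once. So $f$ has winding number $l\operatorname{sgn}j-1$, which is the assertion with $k=j-1$.

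(ii) For a zero on the axis this follows from (i). At a zero $a$ off the axis let $f_k$ be the first nonvanishing homogeneous term of the Taylor series. The terms of degree $k-1$ in (\ref{field}) give $\pa_{\zb}f_k=0$, so $f_k=c\,(z-a)^k$.
\end{proof}

Let $f\in C(\overline{A_R})$ be a harmonic field that has no zeroes on the boundary and, if $R=\infty$, decays. By the lemma it has finitely many zeroes, and their number, counted with order, is
\begin{equation}\label{count}
\wind(f,S_R)-\wind(f,S_1).
\end{equation}
Here $S_\infty$ stands for any sufficiently large circle.

\begin{prop}\label{unique}
Let $f_1$ and $f_2$ solve $P_{I,\Ih}(A_R)$ with the same rotation number along $S_R$, or $P_I(A_\infty)$ with the same exact decay order $\delta$. If they have the same zeroes $z_1,\dots,z_\nu$, then $f_1=\pm f_2$.
\end{prop}

\begin{proof}
Both fields have winding number $-\roh$ along $S_R$, hence $-\roh-\nu$ along $S_1$. We have $|f_1|=|f_2|$ on $S_1$ and, if $R<\infty$, $|f_1|=\lambda|f_2|$ on $S_R$ with a constant $\lambda$. If $R=\infty$ put $\lambda=1$.

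For real $c\notin\{\pm1,\pm\lambda\}$ consider the harmonic field $f=f_1-cf_2$. On each boundary circle one of its two terms is everywhere strictly larger in modulus than the other. So $f$ has there the common winding number of $f_1$ and $f_2$. If $R=\infty$, then $f=O(r^{-\delta})$, and lemma \ref{local} gives $\wind(f,S_\infty)\le1-\delta=-\roh$. In both cases $f$ has at most $\nu$ zeroes by (\ref{count}), so it has none besides $z_1,\dots,z_\nu$.

On a short segment $[1,1+\sigma]$ of the axis the real continuous function $f_1/f_2$ can therefore take only the values $\pm1,\pm\lambda$. It is thus constant, and its value at $1$ is $\pm1$. The harmonic field $f_1\mp f_2$ vanishes on a segment, and by lemma \ref{local}(ii) it vanishes identically.
\end{proof}

\section{The energy estimate}

In this section and the next, $m$ is a fixed weight, $\|\cdot\|=\|\cdot\|_m$, and $\|b\|<\infty$. For $v\in\CC$, integration by parts in $\vi$ and (\ref{weight}) give
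\begin{equation}\label{parts}
\int_Qm\cot\vi\;v\,\pa_\vi v
=\frac12\int_Q\Big(\frac m{\sin^2\vi}-\cot\vi\,\pa_\vi m\Big)v^2
\ge\frac13\,\Big\|\frac v{\sin\vi}\Big\|^2 .
\end{equation}
By the Cauchy--Schwarz inequality this implies Hardy's inequality
\begin{equation}\label{hardy}
\|v/\sin\vi\|\le3\,\|\na v\|,\qquad\text{and hence}\qquad\|v\,\na\ln m\|\le\tfrac3{100}\,\|\na v\| .
\end{equation}
Thus $\HC_m$ is a separable Hilbert space of functions, on which (\ref{hardy}) remains valid.

The principal part of $F[u]$ is
\[
F_0[u]:=i\cot\vi\,\sin u\;e^{-iu}=\cot\vi\,\big(\sin^2u,\ \sin u\cos u\big).
\]
Since $\sin x\,e^{-ix}=(1-e^{-2ix})/2i$, we have $|\sin x\,e^{-ix}-\sin y\,e^{-iy}|=|\sin(x-y)|$. Consequently
\begin{equation}\label{pointwise}
|F[u]-F_0[u]|\le b,\qquad|F[u]-F[v]|\le\frac{|u-v|}{\sin\vi},\qquad|F[u]|\le\frac1{\sin\vi}\,.
\end{equation}
The first of these inequalities and (\ref{hardy}) yield
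\begin{equation}\label{Fbound}
\|F[u]\|\le3\,\|\na u\|+\|b\|\qquad\text{for }u\in\HC_m .
\end{equation}
We may therefore define, for $u,v\in\HC_m$,
\[
B[u,v]:=\int_Q(\na u+F[u])\cdot\na(mv)=\int_Qm\,(\na u+F[u])\cdot(\na v+v\,\na\ln m).
\]

\begin{lem}\label{energy}
{\rm(i)} If $u_n\to u$ weakly and $v_n\to v$ strongly in $\HC_m$, then $B[u_n,v_n]\to B[u,v]$.

{\rm(ii)} For all $u\in\HC_m$ we have $B[u,u]\ge\frac18\,\|\na u\|\,\big(\|\na u\|-16\,\|b\|\big)$.
\end{lem}

\begin{proof}
(i) By Rellich's theorem and (\ref{pointwise}), $F[u_n]\to F[u]$ in $L^2_{loc}(Q)$. By (\ref{Fbound}) the sequence is bounded in $L^2(Q,m)$, so it converges weakly in that space. The factor containing $v_n$ converges strongly by (\ref{hardy}).

(ii) By (i) we may assume $u\in\CC$. Put $X=\|\sin u/\sin\vi\|$ and apply (\ref{parts}) to $v=\sin u$:
\begin{equation}\label{key}
\int_Qm\,F_0[u]\cdot\na u
=\int_Qm\cot\vi\,\big(v\,\pa_\vi v+v^2\,\pa_tu\big)
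\ge\tfrac13X^2-X\|\na u\|\ge-\tfrac34\|\na u\|^2 .
\end{equation}
The other terms are estimated by (\ref{hardy})--(\ref{Fbound}):
\begin{align*}
B[u,u]&\ge\|\na u\|^2-\tfrac34\|\na u\|^2-\|b\|\,\|\na u\|-\tfrac3{100}\|\na u\|\big(4\|\na u\|+\|b\|\big)\\
&\ge\tfrac18\|\na u\|^2-2\,\|b\|\,\|\na u\| .\qedhere
\end{align*}
\end{proof}

\section{Proof of theorem \ref{aux}}

Multiplication by $m$ maps $\CC$ onto itself. Hence $u\in\HC_m$ solves (\ref{weak}) if and only if $B[u,v]=0$ for all $v\in\HC_m$. Taking $v=u$, we obtain (\ref{bound}) from lemma \ref{energy}(ii) and (\ref{Fbound}).

For existence we use the usual corollary of Brouwer's theorem \cite[section 9.1]{E98}: a continuous map $G:\real^n\to\real^n$ with $G(x)\cdot x\ge0$ for $|x|=M$ has a zero with $|x|\le M$. Let $V_1\subset V_2\subset\dots$ be finite-dimensional subspaces with dense union in $\HC_m$. By lemma \ref{energy} the corollary applies on $V_n$ with $M=16\|b\|$. It gives $u_n\in V_n$ with $\|\na u_n\|\le16\|b\|$ and $B[u_n,v]=0$ for all $v\in V_n$. A subsequence converges weakly, and by lemma \ref{energy}(i) its limit $u$ satisfies $B[u,\cdot\,]=0$. \qed

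\section{Proofs of theorems \ref{shell} and \ref{exterior}}

Uniqueness is proposition \ref{unique}. For existence we use the following classical estimate.

\begin{lem}\label{cauchy}
Let $K'\Subset K$ be concentric discs in the $(t,\vi)$-plane and let $q>2$. If $g\in W^{1,2}(K)$ and $Dg\in L^q(K)$, then $g$ is continuous in $K$, and
\[
\osc_{K'}g\le C\big(\|\na g\|_{L^2(K)}+\|Dg\|_{L^q(K)}\big),
\]
where $C$ depends only on $q$ and the radii.
\end{lem}

\begin{proof}
Let $g$ have mean zero. Extend $Dg$ by zero and let $g_1$ be its convolution with the fundamental solution $1/(2\pi(t+i\vi))$ of $D$. This kernel is locally in $L^{q/(q-1)}$, so $g_1$ is continuous and $|g_1|\le C\|Dg\|_{L^q}$ in $K$. The difference $g-g_1$ is analytic by Weyl's lemma. Poincar\'e's inequality bounds it in $L^2(K)$, hence uniformly on $K'$.
\end{proof}

\noindent\emph{The function $u$.} Let $\alpha\in(0,1)$ be a H\"older exponent of the intensity functions and take $h$ from lemma \ref{data}. Fix $0<\eps<\min\{\alpha,1/100\}$ and put
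\begin{equation}\label{ms}
m_s:=e^{-\eps|t-s|}\,(\sin\vi)^{-\eps},\qquad s\ge0 .
\end{equation}
These are weights, because $|\na\ln m_s|=\eps/\sin\vi$. Any two of them are comparable, so they all define the same space. With $d=\min\{t,T-t,1\}$, lemma \ref{data} gives
\begin{equation}\label{bms}
\|b\|_{m_s}^2\le C\int_0^Te^{-\eps|t-s|}\,d^{\,\alpha-1}\,\rd t\int_0^\pi(\sin\vi)^{\alpha-1-\eps}\,\rd\vi\le C'
\end{equation}
with $C'$ independent of $s$. Theorem \ref{aux} provides a solution $u\in\HC_{m_0}$, and (\ref{bound}) holds for this $u$ with every $m_s$. By (\ref{pointwise}) we have $|F[u]|^{2+\eps}\le|F[u]|^2(\sin\vi)^{-\eps}$. Therefore
\begin{equation}\label{uniform}
\sup_{s\ge0}\int_{Q\cap\{|t-s|<1\}}\big(|\na u|^2+|F[u]|^2+|F[u]|^{2+\eps}\big)<\infty .
\end{equation}
On bounded parts of $Q$ the weight $m_0$ has a positive lower bound. There $u$ is a $W^{1,2}$-limit of functions in $\CC$, so it has trace zero at $\vi=0$ and $\vi=\pi$.

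\medskip\noindent\emph{The function $p$.} By (\ref{weak}) the vector field $\na u+F[u]$ is divergence free in $Q$. Hence (\ref{system}) has a solution $p$, which is of class $W^{1,2}$ on bounded parts of $Q$. For smooth $\psi\in\CC$, equation (\ref{weak}) now reads
\[
0=\int_Q(\pa_tp\,\pa_\vi\psi-\pa_\vi p\,\pa_t\psi)=\int_0^\pi p\,\pa_\vi\psi\;\rd\vi\,\Big|_{t=0}^{t=T},
\]
where the term at $T$ is absent if $T=\infty$. So the trace of $p$ is constant at each end. We normalize $p=0$ at $t=0$ and call the other constant $p_0$.

\medskip\noindent\emph{Continuity.} Extend $g=p+iu$ across the axis and the boundary circles by
\[
g(\zb)=\overline{g(z)},\qquad g(1/\zb)=-\overline{g(z)},\qquad g(R^2/\zb)=2p_0-\overline{g(z)}\quad(\text{if }R<\infty).
\]
The traces match, so $g\in W^{1,2}_{loc}$ in a neighbourhood of $\overline{A_R}$. The reflections preserve $|\na g|$ and $|Dg|$, and $|Dg|=|F[u]|$ in $Q$. By (\ref{uniform}) and lemma \ref{cauchy} with $q=2+\eps$, the function $g$ is continuous on $\overline{A_R}$, the poles included.

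By (\ref{geq}), $f=he^g$ is a harmonic field. It has the same zeroes and the same winding numbers as $h$. Moreover $|f|=|h|=I$ on $S_1$, and for $R<\infty$ the modulus $|f|=e^{p_0}|h|$ is a constant multiple of $\Ih$ on $S_R$. This proves theorem \ref{shell}.

\medskip\noindent\emph{Decay.} Let $R=\infty$. By (\ref{uniform}) and lemma \ref{cauchy}, the oscillation of $g$ on discs of radius $1/2$ in the $(t,\vi)$-plane is uniformly bounded. Thus $|g|\le C(1+t)$, and $f$ is bounded by a power of $r$. Its winding number along large circles is $1-\delta<0$. According to lemma \ref{local}(i) this forces $|f|\asymp r^{-\delta}$, which proves theorem \ref{exterior}. \qed

\section{Zeroes on the symmetry axis}

A symmetric list that avoids the axis has even length. Kaiser conjectured that an odd number of zeroes can be prescribed as well \cite[section 2, comment 1]{K25}. This is true, because a zero on the axis can be treated like the point at infinity.

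\begin{thm}\label{axis}
Theorems \ref{shell} and \ref{exterior} hold for all symmetric lists in $A_R$ and $A_\infty$, respectively.
\end{thm}

\begin{proof}
Proposition \ref{unique} and lemma \ref{data} allow real zeroes. Let $a_1,\dots,a_J$ be the distinct real points of the list and put $\tau_j=|1-a_j/z|$. Then $|\na\ln\tau_j|=|a_j|/|z-a_j|\le1/\sin\vi$. If we take $\eps<\alpha$ with $(1+2J)\eps\le1/100$, the functions
\[
m=m_s\prod_{j=1}^J\mu_j,\qquad\mu_j=\min\{e^{s_j},\,e^{-s_j}\tau_j^2\}^{\eps},\qquad s\ge0,\quad s_j\le0,
\]
are weights. Any two of them are comparable, and $\mu_j\le1$.

Near $a_j$ use the coordinates given by $z=a_j+e^{t'+i\vi'}$. There $\tau_j\asymp e^{t'}$ and $\sin\vi\asymp e^{t'}\sin\vi'$, so that, uniformly in $s_j$,
\begin{equation}\label{near}
\mu_j\,(\sin\vi)^{-\eps}\asymp e^{-\eps|t'-s_j|}\,(\sin\vi')^{-\eps},\qquad
\tau_j^{-2}\,\rd t\,\rd\vi\asymp\rd t'\,\rd\vi' .
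\end{equation}
Away from $a_j$ the function $\tau_j^{-2}$ is bounded. Hence $\int_Qm\,\tau_j^{-2}$ is bounded independently of $s,s_1,\dots,s_J$, and by (\ref{best}) and (\ref{bms}) so is $\|b\|_m$. Theorem \ref{aux} gives one solution $u$ for which $\|\na u\|_m+\|F[u]\|_m$ is bounded uniformly over all these weights.

First take all $s_j=0$. Outside any neighbourhood of the points $a_j$ we then have $m\asymp m_s$. The argument of section 6 yields a continuous symmetric $g$ on $\overline{A_R}\setminus\{a_1,\dots,a_J\}$ such that $f=he^g$ has all the required properties away from these points.

Next let one $s_j$ tend to $-\infty$ and keep the other parameters at zero. Dirichlet integrals are conformally invariant, and $|(\pa_{t'}+i\pa_{\vi'})g|\le1/\sin\vi'$ because $|2\pa_{\zb}g|\le1/\rho$. By (\ref{near}) the uniform bound (\ref{uniform}) therefore holds in the new coordinates. Lemma \ref{cauchy} gives $|g|\le C(1+|t'|)$, so $f$ is bounded by a power of $|z-a_j|$. Its winding number around $a_j$ is that of $h$, namely the multiplicity $k\ge1$ of $a_j$ in the list. Lemma \ref{local}(i) shows that $|f|\asymp|z-a_j|^k$. Thus $f$ extends continuously to $a_j$, as a harmonic field with a zero of order $k$.
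\end{proof}

Every solution of $P_I(A_\infty)$ has an exact decay order and finitely many zeroes. For H\"older continuous $I$, theorem \ref{axis} thus describes all axisymmetric solutions of (\ref{problem}).

\appendix
\section{Estimate of the data function $\Om$}

We use Privaloff's theorem \cite{BJS64}: if the real part of an analytic function in a disc extends continuously to boundary values of class $C^{0,\alpha}$, $0<\alpha<1$, then the function is of class $C^{0,\alpha}$ on the closed disc.

\begin{lem}\label{data}
Let $I$, and $\Ih$ if $R<\infty$, be intensity functions of class $C^{0,\alpha}$ with $0<\alpha<1$. Let $\roh\in\ints$ and let $z_1,\dots,z_\nu$ be a symmetric list in $A_R$. There is a bounded symmetric $\phi\in C(\overline{A_R})$, analytic in $A_R$, such that the function $h$ in {\rm(\ref{ansatz})} satisfies $|h|=I$ on $S_1$ and, if $R<\infty$, $|h|=const\cdot\Ih$ on $S_R$. With $d=\min\{t,T-t,1\}$ we have
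\begin{equation}\label{best}
b^2\le C\,(d\sin\vi)^{\alpha-1}+C\sum_{z_n\in\real}|1-z_n/z|^{-2}\qquad\text{in }Q .
\end{equation}
\end{lem}

\begin{proof}
Write $h=h_0e^\phi$. Let $V$ be the bounded harmonic function in the planar domain $A_R$ with boundary values $\ln(I/|h_0|)$ on $S_1$ and, if $R<\infty$, $\ln(\Ih/|h_0|)$ on $S_R$. It is even in $\vi$. Hence $V=c\ln r+\Re\phi$, where $\phi$ is a Laurent series with real coefficients. If $R=\infty$, then $c=0$ and $\phi$ is analytic at infinity. This $\phi$ gives the required boundary values of $|h|$. Privaloff's theorem, applied separately to the two halves of the Laurent series, shows that $\phi$ is uniformly $\alpha$-H\"older continuous in $(t,\vi)$.

Cauchy's estimate gives $|\na\phi|\le Cd^{\,\alpha-1}$. As $\Im\phi$ vanishes on the axis, we have both $|\Im\phi|\le Cd^{\,\alpha-1}\sin\vi$ and $|\Im\phi|\le C(\sin\vi)^\alpha$. The product of these bounds is
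\[
(\Im\phi/\sin\vi)^2\le C\,(d\sin\vi)^{\alpha-1}.
\]
Since $|\sin(x+y)|\le|\sin x|+|\sin y|$, the other factors of $h$ can be treated one by one. The power of $z$ contributes at most $|\roh+\nu|\sin\vi$ to $|\sin\Om|$. A pair of zeroes $a,\overline a$ with $\Im a>0$ contributes
\[
\frac{|\Im\,((z-a)(z-\overline a))|}{|z-a|\,|z-\overline a|}
=\frac{2\rho\,|\ze-\Re a|}{|z-a|\,|z-\overline a|}\le\frac{2r\sin\vi}{|z-\overline a|}\le C\sin\vi .
\]
A real zero $a$ contributes $\rho/|z-a|=\sin\vi/|1-a/z|$. Adding these contributions gives (\ref{best}).
\end{proof}

\end{document}
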